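\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Schr\"odinger equations beyond the Moser--Trudinger growth]{Global regularity for planar Schr\"odinger equations beyond the Moser--Trudinger growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B33, 46E35}
\keywords{supercritical Moser--Trudinger growth; defocusing Schr\"odinger equation; Morawetz inequality; scattering}

\begin{document}

\begin{abstract}
We study the defocusing equation $i\partial_tu+\Delta u=f(|u|^2)u$ in $\R^2$ when the nonlinearity grows faster than every $\exp(\beta|u|^2)$, so that no Moser--Trudinger inequality is available at any energy. Suppose that it grows regularly, like $\exp\Phi(|u|)$, with
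\[
\int^{+\infty}\frac{s}{\Phi(s)}\,ds=+\infty .
\]
We prove that every datum in $H^2$, of any size and without symmetry, has a global solution which is uniformly bounded and scatters. An example is $f(|u|^2)=(1+|u|^2)^{|u|^2}-1$. For the growth $\exp(|u|^p)$ with any $p>2$, we obtain the same conclusion for every solution that stays bounded in the critical logarithmic Sobolev space.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the defocusing Schr\"odinger equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=g(u)\quad\text{in }\R\times\R^2,\qquad u(0)=u_0,
\end{equation}
where $g(z)=f(|z|^2)z$ and $f\ge0$. Its solutions conserve the mass $\|u\|_2^2$ and the energy
\[
E(u)=\int_{\R^2}\big(|\nabla u|^2+G(u)\big)dx,\qquad G(z)=\int_0^{|z|^2}f(\rho)\,d\rho,
\]
so they are bounded in $H^1(\R^2)$. The question is how fast $f$ may grow before this bound ceases to keep smooth solutions smooth.

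The natural threshold comes from the inequality of Trudinger \cite{Tr} and Moser \cite{Mo}. On the plane it reads
\begin{equation}\label{MT}
\sup_{\|u\|_{H^1}\le1}\int_{\R^2}\big(e^{4\pi|u|^2}-1\big)dx<+\infty;
\end{equation}
see \cite{Ruf}. For nonlinearities of this growth, Nakamura and Ozawa \cite{NO} treated small data. Colliander, Ibrahim, Majdoub, and Masmoudi \cite{CIMM} proved global well-posedness for $f(\rho)=e^{4\pi\rho}-1$ when $E(u_0)\le1$. They called the remaining regime supercritical and pointed to the interest of positive results there. Scattering results in the range $E\le1$ were obtained in \cite{IMMN,BIP,Az}; see \cite{LS} for a recent discussion of the obstacles above it. For the wave equation with the same growth, Struwe \cite{St} proved global regularity for all smooth data.

We are interested in faster growth. If $|z|^{-2}\log G(z)\to+\infty$, then $\int G(u)\,dx$ is infinite for some functions of arbitrarily small $H^1$-norm, and the equation is supercritical at every energy. In higher dimensions, slightly supercritical defocusing equations have been treated for radial data by Tao \cite{Tao} and Roy \cite{Roy}. For supercritical powers, Killip and Visan \cite{KV} showed in a range of cases that a bound on the critical norm implies scattering, while blow-up does occur \cite{MRRS,BCGS}. In the plane, we know of no result of either positive kind for \eqref{NLS} beyond the growth in \eqref{MT}. We prove one of each kind.

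We impose the following conditions, in which $|Dg(z)|=f(|z|^2)+2|z|^2f'(|z|^2)$ is the norm of the real differential of $g$.
\begin{enumerate}
\item[($F_1$)] $f\in C^\infty([0,\infty))$, $f(0)=0$, and $f'\ge0$.
\item[($F_2$)] There are an increasing bijection $\Phi$ of $[0,\infty)$ and $c\ge1$ such that, for all large $s=|z|$,
\[
s\le\Phi(s),\qquad\Phi(2s)\le c\,\Phi(s),\qquad e^{\Phi(s)/c}\le G(z),\qquad|Dg(z)|\le e^{\Phi(s)}.
\]
\item[($F_3$)] $c^{-1}G(z)\le|g(z)|\le|z|^cG(z)$ for large $|z|$.
\item[($F_4$)] $\Phi(s)\le s^{9/4}$ for large $s$, and $\int_1^{\infty}s\,\Phi(s)^{-1}ds=+\infty$.
\end{enumerate}
The essential restriction on the growth is the divergence of the integral. Our first result is the following.

\begin{theorem}\label{Main}
Assume $(F_1)$--$(F_4)$ and let $u_0\in H^2(\R^2)$. Then \eqref{NLS} has a unique global solution $u\in C(\R;H^2)$. It satisfies
\[
\sup_{t\in\R}\|u(t)\|_\infty\le C(f,\|u_0\|_{H^2}),
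\]
and there are $u_\pm\in H^2$ with $\|u(t)-e^{it\Delta}u_\pm\|_{H^2}\to0$ as $t\to\pm\infty$. If $u_0\in H^k$ for an integer $k\ge2$, then $u\in C(\R;H^k)$.
\end{theorem}

For instance, the function
\[
f(\rho)=(1+\rho)^\rho-1
\]
satisfies $(F_1)$--$(F_4)$ with $\Phi(s)=3s^2\log(e+s)$. A further factor $\log\log s$ in the exponent is also allowed. The growth in \eqref{MT} corresponds to $\Phi(s)=Cs^2$, so it is covered too, for $H^2$-data and without a condition on the energy.

For $\Phi(s)=s^p$ with $p>2$ the integral in $(F_4)$ converges. To treat this case, set
\[
\|u\|_{X^a}^2=\int_{\R^2}(1+|\xi|^2)\log^a(e+|\xi|)\,|\widehat u(\xi)|^2d\xi,\qquad0\le a<1.
\]
Moser's functions at scale $1/N$, normalized in $X^a$, have height comparable to $(\log N)^{(1-a)/2}$. Hence $X^{1-2/p}$ is critical for the growth $\exp(|u|^p)$, just as $H^1=X^0$ is for $p=2$.

\begin{theorem}\label{Critical}
Let $p>2$ and let $f$ satisfy $(F_1)$--$(F_3)$ with $\Phi$ a multiple of $s^p$, for example $f(\rho)=\exp((1+\rho)^{p/2})-e$. Let $u\in C([0,T_*);H^2)$ be a maximal solution of \eqref{NLS} such that
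\[
\sup_{0\le t<T_*}\|u(t)\|_{X^{1-2/p}}<+\infty .
\]
Then $T_*=+\infty$, the solution is bounded, and it scatters in $H^2$ as $t\to+\infty$.
\end{theorem}

We do not know whether the hypothesis on the $X^{1-2/p}$-norm can be removed.

Let us describe the proof. One ingredient resembles an idea of Ng\^o and Nguyen \cite{NN}, who proved Moser--Trudinger inequalities with supercritical exponents for radial functions, following do \'O, Ruf, and Ubilla \cite{dRU}. They use the radial estimate
\begin{equation}\label{Radial}
|u(r)|\le C\|\nabla u\|_2\big(\log(1/r)\big)^{1/2}
\end{equation}
to trade the size of $u$ for the scale $r$. The supercritical excess is then governed by a one-dimensional integral in $\log(1/r)$.

Our solutions have no symmetry. However, the Gaussian mean of $u$ about any point, at radius $1/N$, obeys the analogue of \eqref{Radial}. To each frequency $N$ we attach a height $B_N$ below which the nonlinearity is harmless at that frequency. By the radial estimate, climbing to $B_N$ between the frequencies $N^\delta$ and $N$ costs energy of order $B_N^2/\log N$. Condition $(F_4)$ says that these costs are not summable. So at each instant there is a long range of frequencies in which the means stay below $B_N$.

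The main work is to show that one such range, at one instant, bounds the solution at that instant. We propagate the range backward in time and then climb to all higher frequencies forward in time. Both steps rest on a Morawetz inequality for the set where $|u|$ is large, Proposition \ref{Morawetz}. Its multiplier is that of Lin and Strauss \cite{LiS}. Averaging the center against a density built from the solution, and discarding the low frequencies, are ideas of Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT}. What we add is a saturated density at each frequency and a sum over all frequencies. The radial estimate then shows that this sum detects every point where $|u|$ is large.

The sections of the paper are listed below.

\tableofcontents

\section{A general a priori bound and the radial estimate}

Both theorems will be deduced from the next one.

\begin{theorem}\label{General}
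Let $0\le a<1$. Assume $(F_1)$--$(F_3)$ and
\begin{enumerate}
\item[($F_4'$)] $\Phi(s)^{1-a}\le s^{9/4}$ for large $s$, and $\int_1^\infty s\,\Phi(s)^{a-1}ds=+\infty$.
\end{enumerate}
For every $R>0$ there is $C>0$, independent of $T$, such that every solution $u\in C([0,T];H^2)$ of \eqref{NLS} with
\[
\|u_0\|_{H^2}\le R,\qquad\sup_{0\le t\le T}\|u(t)\|_{X^a}\le R
\]
satisfies $\|u(t)\|_\infty\le C$ on $[0,T]$.
\end{theorem}

Until the end of Section \ref{SecBound} we fix such a solution. Constants $C$ depend only on $f,\Phi,c,a,R$, and \emph{large} means larger than such a constant. Dyadic numbers are $1,2,4,\dots$, and sums over frequencies run over dyadic numbers. All time intervals lie in $[0,T]$. We write $g$ for $g(u)$, and
\[
g_{>B}=g(u)\mathbf 1_{\{|u|>B\}},\qquad g_{\le B}=g(u)\mathbf 1_{\{|u|\le B\}}.
\]

\subsection{Preliminaries}

Since $H^2\subset L^\infty$, we have $E(u)\le C$. Also $\|u(t)\|_q\le C_q$ for $2\le q<\infty$. By $(F_1)$, the function $G$ is convex and nondecreasing in $|z|$, its gradient is $2g$, and $G(z)\le|z||g(z)|$. By $(F_1)$ and $(F_2)$, for large $s$ and all $|z|\le s$,
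\begin{equation}\label{Pointwise}
|Dg(z)|\le e^{\Phi(s)}\min\{1,|z|^2\},\qquad|g(z)|\le|z||Dg(z)|.
\end{equation}

We use the interaction Morawetz estimate of \cite{CGT,PV},
\begin{equation}\label{L4L8}
\int_0^T\|u(t)\|_8^4\,dt\le C\sup_t\|u(t)\|_2^3\|\nabla u(t)\|_2\le C.
\end{equation}
In its proof the nonlinearity enters only through the term
\[
\iint|x-y|^{-1}|u(y)|^2\big(|u|^2f(|u|^2)-G(u)\big)(x)\,dx\,dy,
\]
which is dropped because it is nonnegative. This sign holds under $(F_1)$; compare \cite{IMMN,BIP}. As $\|u\|_3^3\le C\|u\|_8^{4/3}$, we get from \eqref{Pointwise} and \eqref{L4L8} that, for large $s$,
\begin{equation}\label{Low}
\|g_{\le s}\|_1+\|g_{\le s}\|_2\le Ce^{\Phi(s)},\qquad\int_I\|g_{\le s}\|_1dt\le Ce^{\Phi(s)}|I|^{2/3}.
\end{equation}

\subsection{Gaussian means}

For $N\ge1$ let $S_N=e^{\Delta/N^2}$. This is convolution with the probability density $(N^2/4\pi)e^{-N^2|x|^2/4}$. Put
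\[
\ell_N=(1+\log N)^a,\qquad\ep_N(t)=\int\min\Big\{\frac{|\xi|}N,\frac N{|\xi|}\Big\}|\xi|^2|\widehat u(t,\xi)|^2d\xi .
\]
The bound in $X^a$ gives
\begin{equation}\label{Sum}
\sum_N\ell_N\ep_N(t)\le C.
\end{equation}
By Plancherel's theorem and Young's inequality,
\begin{equation}\label{Bernstein}
\|u-S_Nu\|_2\le CN^{-1},\qquad\|\nabla S_Nu\|_\infty\le CN,\qquad\|\Delta S_Nu\|_\infty\le CN^2.
\end{equation}
The first estimate of the next lemma is our form of \eqref{Radial}.

\begin{lemma}
For dyadic $K\le N$ and $s\in\R$,
\begin{gather}
\sum_{K\le L\le N}\|(S_{2L}-S_L)e^{is\Delta}u(t)\|_\infty\le C(1+\log N)^{\frac{1-a}2}\Big(\sum_{K\le L\le N}\ell_L\ep_L(t)\Big)^{1/2},\label{RadialMeans}\\
\|S_Ke^{is\Delta}h\|_\infty\le\frac{C\|h\|_1}{N^{-2}+|s|},\qquad\|(S_N-S_K)e^{is\Delta}h\|_\infty\le\frac{C\|\nabla h\|_1}{K(N^{-2}+|s|)}.\label{Disp}
\end{gather}
\end{lemma}

\begin{proof}
The symbol of $S_{2L}-S_L$ is at most $C|\xi/L|^2e^{-|\xi/L|^2/4}$. By the Cauchy--Schwarz inequality in $\xi$, the term of index $L$ in \eqref{RadialMeans} is at most $C\ep_L^{1/2}$. Now use the same inequality in $L$, together with $\sum_{L\le N}\ell_L^{-1}\le C(1+\log N)^{1-a}$.

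The kernel of $S_Ke^{is\Delta}$ is bounded by $(4\pi|K^{-2}+is|)^{-1}$, which gives the first bound in \eqref{Disp}. For the second, write $S_N-S_K=S_N(1-e^{\lambda\Delta})$ with $\lambda=K^{-2}-N^{-2}$, and use $\|(1-e^{\lambda\Delta})h\|_1\le C\lambda^{1/2}\|\nabla h\|_1$.
\end{proof}

For large real $N$, define the height $B_N$ by
\[
\Phi(B_N)=\frac{\log N}{8c}.
\]
With $\nu=2(1-a)/9$, conditions $(F_2)$ and $(F_4')$ give
\begin{equation}\label{BN}
e^{\Phi(2B_N)}\le N^{1/8},\qquad C^{-1}(\log N)^{2\nu}\le B_N\le\log N,\qquad\frac1{B_N^{11/4}\ell_N}\le\frac C{(\log N)^{1+\nu}}.
\end{equation}
Fix $\delta>0$ such that $1/\delta$ is an integer not less than $32c^6$. Let $\underline N$ denote the largest dyadic number not exceeding $N^\delta$.

\begin{lemma}\label{Jensen}
For large $N$ and all $t$, we have $\|S_{\underline N}u(t)\|_\infty\le B_N/16$.
\end{lemma}

\begin{proof}
Jensen's inequality gives $G(S_{\underline N}u)\le S_{\underline N}G(u)\le CN^{2\delta}$. On the other hand, $(F_2)$ yields $G(B_N/16)\ge\exp(c^{-5}\Phi(B_N))\ge N^{4\delta}$.
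\end{proof}

We call a large dyadic frequency $N$ \emph{subcritical at time $t$} if
\[
\|S_Nu(t)\|_\infty\le B_N/4 .
\]

\begin{lemma}\label{Levels}
Let $K$ be large and dyadic, and let $N\ge K$ be dyadic or $+\infty$, with $B_\infty=+\infty$. If all dyadic frequencies in $[K,N]$ are subcritical at time $t$, then at that time
\[
\int_{\{B_K<|u|\le B_N\}}\big(|g(u)|+|Dg(u)|^4\big)dx\le CK^{-1}.
\]
\end{lemma}

\begin{proof}
For dyadic $L\in[K,N)$, we have $|u-S_Lu|\ge1$ on $\{B_L<|u|\le B_{2L}\}$. By \eqref{Bernstein}, this set has measure at most $CL^{-2}$. On it the integrand is at most $CL^{1/2}$, by \eqref{Pointwise} and \eqref{BN}. Sum over $L$.
\end{proof}

\section{A Morawetz inequality for the large values}

\subsection{The main inequality}

\begin{proposition}\label{Morawetz}
Let $B\ge B'$ be large and let $K$ be dyadic. Suppose that $\|S_Ku(t)\|_\infty\le B/4$ for all $t$ in an interval $I$. Then
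\[
B^{3/4}\int_I\|g_{>B}\|_1dt\le\frac{C(K^{-2}+|I|)}{B^2\ell_K}+C\int_I\sigma\,dt,
\]
where $\sigma=\|g_{>B'}\|_1+K^{-1/2}\|g_{\le B'}\|_2$.
\end{proposition}

\begin{proof}
\underline{Step 1: the multiplier.} For dyadic $N\ge K$ put
\[
w_N=S_Nu,\qquad v_N=u-w_N,\qquad\phi_N=Q_Nu,\qquad Q_N=e^{\frac{3\Delta}{16N^2}}-e^{\frac{15\Delta}{16N^2}},
\]
so that $w_{2N}-w_N=S_{4N}\phi_N$. Define
\[
m_N=N^2\|\phi_N\|_2^2+N^{-2}\|\Delta\phi_N\|_2^2,\qquad\theta_N=\frac{\ell_N}{1+B^2\ell_Nm_N},\qquad\mu_N=\theta_NN^2|\phi_N|^2 .
\]
Plancherel's theorem gives $m_N\le C\ep_N$. Therefore $\lambda_N:=\theta_Nm_N$ satisfies
\begin{equation}\label{Mass}
\|\mu_N\|_1\le\lambda_N\le B^{-2},\qquad\sum_N\lambda_N\le\sum_N\ell_Nm_N\le C.
\end{equation}
With $\langle x\rangle=(1+|x|^2)^{1/2}$ and $b_N(x)=x/\langle Nx\rangle$, let
\[
Z_N=\mu_N*b_N,\qquad W_N=\operatorname{div}Z_N .
\]
The matrix $Db_N$ is symmetric and nonnegative. Moreover, $|\nabla^kb_N|\le CN^{k-1}$ for $0\le k\le3$, and $\langle Nx\rangle^{-1}\le\operatorname{div}b_N\le2\langle Nx\rangle^{-1}$. Hence $DZ_N\ge0$, $W_N\ge0$, and
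\begin{equation}\label{Zbounds}
\|\nabla^kZ_N\|_\infty\le C\lambda_NN^{k-1}\quad(0\le k\le3),\qquad\|W_N\|_4\le C\lambda_NN^{-1/2}.
\end{equation}
The kernel of $S_{4N}$ is at most $CN^2\langle Nx\rangle^{-1}$, so Jensen's inequality yields
\begin{equation}\label{Wlower}
\theta_N|w_{2N}-w_N|^2\le\theta_NS_{4N}(|\phi_N|^2)\le CW_N .
\end{equation}

Next we estimate $\partial_t\mu_N$. By Young's inequality,
\begin{equation}\label{Source}
\|S_Ng\|_2+\|Q_Ng\|_2+N^{-2}\|\Delta Q_Ng\|_2\le C\big(N\|g_{>B'}\|_1+\|g_{\le B'}\|_2\big)\le CN\sigma .
\end{equation}
We have $\partial_t\phi_N=i\Delta\phi_N-iQ_Ng$, and the free flow conserves $m_N$. Thus
\[
\|\partial_t\phi_N\|_2\le CN(m_N^{1/2}+\sigma),\qquad|m_N'|\le CN^2m_N^{1/2}\sigma .
\]
Since $|\theta_N'|m_N\le\theta_N|m_N'|$ and $m_N\le C$, it follows that
\begin{equation}\label{dmu}
\|\partial_t\mu_N\|_1\le CN^2\theta_N\big(m_N+m_N^{1/2}\sigma\big)\le CN^2\big(B^{-2}+\ell_N\sigma\big).
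\end{equation}

\underline{Step 2: the momentum identity.} We drop the index $N$ from $v,w,Z,W$ in this step and the next. For every bounded Lipschitz vector field $Y$,
\begin{equation}\label{Half}
\Big|\int Y\cdot\im(\bar v\nabla v)\,dx\Big|\le C\big(\|Y\|_\infty+N^{-1}\|\nabla Y\|_\infty\big)N^{-1}\ep_N .
\end{equation}
Indeed, multiplication by $Y$ has norm at most $C(\|Y\|_\infty+N^{-1}\|\nabla Y\|_\infty)$ for the norms $\|(N+|\xi|)^r\widehat h\|_2$ with $r=0$ and $r=1$. By interpolation the same holds for $r=1/2$. Then \eqref{Half} follows by duality from
\begin{equation}\label{vHalf}
\int(N+|\xi|)|\widehat v|^2d\xi\le CN^{-1}\ep_N .
\end{equation}

Let $\mathcal M_N=\int Z\cdot\im(\bar v\nabla v)\,dx$. By \eqref{Mass}, \eqref{Zbounds}, and \eqref{Half},
\begin{equation}\label{Mbound}
|\mathcal M_N|\le CN^{-2}B^{-2}\ep_N .
\end{equation}
The function $v\in C(I;H^2)\cap C^1(I;L^2)$ solves $i\partial_tv+\Delta v=g-S_Ng$. Integration by parts gives
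\begin{equation}\label{Identity}
\begin{aligned}
\mathcal M_N'={}&2\sum_{j,k}\int\partial_kZ_j\re(\partial_j\bar v\,\partial_kv)-\frac12\int\Delta W|v|^2+\int\partial_tZ\cdot\im(\bar v\nabla v)\\
&-\re\int\overline{S_Ng}\,(2Z\cdot\nabla v+Wv)+\re\int\bar g\,(2Z\cdot\nabla v+Wv).
\end{aligned}
\end{equation}
We bound the first four terms in turn.
\begin{itemize}
\item The first is nonnegative, since $DZ\ge0$.
\item The second has modulus at most $C\lambda_NN^2\|v\|_2^2\le CB^{-2}\ep_N$, by \eqref{Zbounds} and \eqref{vHalf}.
\item The third has modulus at most $C(B^{-2}+\ell_N\sigma)\ep_N$, by \eqref{dmu} and \eqref{Half} with $Y=\partial_t\mu_N*b_N$.
\item The fourth has modulus at most $C\lambda_N\sigma$, by \eqref{Bernstein}, \eqref{Zbounds}, and \eqref{Source}.
\end{itemize}

\underline{Step 3: the potential term.} Since $\nabla G(u)=2\re(\bar g\nabla u)$, the last term of \eqref{Identity} equals
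\[
\int W\big(\re(\bar gv)-G(u)\big)-2\re\int\bar g\,Z\cdot\nabla w .
\]
By \eqref{Bernstein} and \eqref{Zbounds}, the second integral has modulus at most
\[
C\lambda_NN^{-1}\big(N\|g_{>B'}\|_1+\|g_{\le B'}\|_2\big)\le C\lambda_N\sigma .
\]
In the first integral, the set $\{|u|\le B'\}$ contributes in modulus at most
\[
\|W\|_4\|g_{\le B'}\|_2\big(\|v\|_4+\|u\|_4\big)\le C\lambda_N\sigma .
\]
On $\{|u|>B'\}$ we have $G(u)\le c|g|$ by $(F_3)$, so the term $WG(u)$ contributes at most $C\lambda_N\sigma$. On the same set, the convexity of $G$ gives
\[
2\re(\bar gv)\ge G(u)-G(w)\ge-\big(G(w)-G(B')\big)_+ .
\]
The function $(G-G(B'))_+$ is convex as well. By Jensen's inequality,
\[
\int\big(G(w)-G(B')\big)_+dx\le\int\big(G(u)-G(B')\big)_+dx\le c\,\|g_{>B'}\|_1 .
\]
Hence the negative part of $W\re(\bar gv)$ also contributes at most $C\lambda_N\sigma$. Altogether,
\[
\int_{\{|u|>B\}}W_N\big(\re\bar gv_N\big)_+dx\le\mathcal M_N'+CB^{-2}\ep_N+C(\ell_N\ep_N+\lambda_N)\sigma .
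\]
We integrate over $I$ and sum over $N\ge K$. By \eqref{Sum}, \eqref{Mass}, and \eqref{Mbound},
\begin{equation}\label{Summed}
\int_I\int_{\{|u|>B\}}\sum_{N\ge K}W_N\big(\re\bar gv_N\big)_+dx\,dt\le\frac{C(K^{-2}+|I|)}{B^2\ell_K}+C\int_I\sigma\,dt .
\end{equation}

\underline{Step 4: the sum detects the large values.} Fix $t\in I$. For $j\ge0$ let $A_j=2^jB$, and let $\Lambda_j$ be the smallest dyadic number not less than $Ke^{\Phi(A_{j+1})}$. Call a point $x$ with $A_j<|u(x)|\le A_{j+1}$ \emph{exceptional} if $|v_{\Lambda_j}(x)|\ge|u(x)|/2$. For given $j$, such points form a set of measure at most $CA_j^{-2}\Lambda_j^{-2}$, by \eqref{Bernstein}. On this set $|g|\le A_{j+1}e^{\Phi(A_{j+1})}$. So the integral of $|g|$ over all exceptional points is at most
\[
CK^{-2}\sum_je^{-\Phi(A_{j+1})}\le CK^{-2}B^{-3}.
\]
After multiplication by $B^{3/4}|I|$, this is dominated by the right-hand side of \eqref{Summed}.

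Now let $x$ be non-exceptional, with $A=|u(x)|\in(A_j,A_{j+1}]$. Then $|w_K(x)|\le A/4$ and $|w_{\Lambda_j}(x)|>A/2$. Let $\Lambda\in(K,\Lambda_j]$ be the first dyadic number with $|w_\Lambda(x)|>A/2$. For $K\le N<\Lambda$ we have, at $x$,
\[
\re(\bar gv_N)=f(A^2)\big(A^2-\re(\bar uw_N)\big)\ge A|g|/2 .
\]
There are at most $C\Phi(A)$ such $N$. By \eqref{Mass} and $(F_4')$,
\[
\sum_{K\le N<\Lambda}\theta_N^{-1}=\sum_{K\le N<\Lambda}\big(\ell_N^{-1}+B^2m_N\big)\le C\Phi(A)^{1-a}+CB^2\le CA^{9/4}.
\]
As in the radial estimate, the Cauchy--Schwarz inequality and \eqref{Wlower} give
\[
\frac{A^2}{16}\le\Big(\sum_{K\le N<\Lambda}|w_{2N}(x)-w_N(x)|\Big)^2\le CA^{9/4}\sum_{K\le N<\Lambda}W_N(x).
\]
Thus the integrand in \eqref{Summed} is at least $C^{-1}A^{3/4}|g|\ge C^{-1}B^{3/4}|g|$ at $x$. This completes the proof.
\end{proof}

\subsection{Time averages of the nonlinearity}

At a subcritical frequency we control averages over very short intervals. With no hypothesis, we still control averages over longer ones.

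\begin{lemma}\label{Short}
If the large dyadic frequency $N$ is subcritical throughout $I$, then
\[
\int_I\|g_{>B_N}\|_1dt\le C(\log N)^{-1-\nu}\big(N^{-2}+|I|\big).
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{Morawetz} with $K=N$ and $B=B'=B_N$. The term $\|g_{>B_N}\|_1$ of $\sigma$ is absorbed on the left. The other term is at most $CN^{-3/8}$ by \eqref{Low}. We conclude by \eqref{BN}.
\end{proof}

\begin{lemma}\label{Long}
There is $\eta\in(0,1/2)$, with $1/\eta$ an integer, such that for all large $N$ and all intervals $I$,
\[
\int_I\|g_{>B_N}\|_1dt\le C(\log N)^{-1-\nu}\big(N^{-\eta}+|I|\big).
\]
\end{lemma}

\begin{proof}
Denote the left-hand side, which is finite, by $q(N)$. By Lemma \ref{Jensen}, Proposition \ref{Morawetz} applies with $K=\underline N$, $B=B_N$, and $B'=B_{N^\delta}$. Here $K^{-1/2}\|g_{\le B'}\|_2\le CN^{-\delta/4}$. With \eqref{BN} we obtain
\[
q(N)\le C(\log N)^{-1-\nu}\big(N^{-\delta}+|I|\big)+C(\log N)^{-\nu}q(N^\delta).
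\]
Fix an integer $k\ge(c+2)/\nu$ and put $\eta=\delta^k$. After $k$ iterations,
\[
q(N)\le C(\log N)^{-1-\nu}\big(N^{-\eta}+|I|\big)+C(\log N)^{-c-2}q(N^\eta).
\]
By $(F_3)$ and \eqref{BN}, we have $|g|\le(\log N)^cG(u)$ on $\{B_{N^\eta}<|u|\le B_N\}$. Hence $q(N^\eta)\le q(N)+C(\log N)^c|I|$. For large $N$ the term $q(N)$ is absorbed, and the lemma follows.
\end{proof}

\begin{lemma}\label{Total}
For $|I|\le1$ and $t\in[0,T]$,
\[
\int_I\|g\|_1ds\le C|I|^\eta,\qquad\int_{[0,T]\cap\{|s-t|\ge1\}}\frac{\|g(s)\|_1}{|s-t|}\,ds\le C.
\]
\end{lemma}

\begin{proof}
Fix a large $N_0$. For the first bound, split $g$ at the height $B_N$ with $N=N_0/|I|$, and use Lemma \ref{Long} and \eqref{Low}. For the second, split at $B_N$ with $N=2^jN_0$ on the set $\{2^j\le|s-t|\le2^{j+1}\}$. This set contributes at most $C(1+j)^{-1-\nu}+C2^{j(1/8+2/3-1)}$, which is summable over $j\ge0$.
\end{proof}

\section{The uniform bound: Proof of Theorem \ref{General}}\label{SecBound}

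\subsection{From one frequency to the next}

Put $\gamma=\delta\eta$. The following lemma holds in both time directions.

\begin{lemma}\label{Step}
Let $N$ be large and dyadic, and let $t_0,t\in[0,T]$. Suppose that all dyadic frequencies in $[N^\gamma,N]$ are subcritical at all times $s$ between $t_0$ and $t$ with $|s-t|\le N^{-\gamma}$. Suppose also that
\[
\|(S_{2N}-S_{\underline N})e^{i(t-t_0)\Delta}u(t_0)\|_\infty\le B_N/16 .
\]
Then $2N$ is subcritical at time $t$.
\end{lemma}

\begin{proof}
Write $K=\underline N$ and $P=S_{2N}-S_K$, and let $J$ be the interval between $t_0$ and $t$. By Duhamel's formula and Lemma \ref{Jensen},
\[
\|S_{2N}u(t)\|_\infty\le\frac{B_N}8+\int_J\|Pe^{i(t-s)\Delta}g(s)\|_\infty ds .
\]
Since $B_N$ is large, it suffices to bound the integral by $C$. The times with $|s-t|\ge1$ contribute at most $C$, by \eqref{Disp} and Lemma \ref{Total}. So we may assume that $|J|\le1$.

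Let $\chi$ be a smooth cut-off with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $h=\chi(|u|/B_K)g(u)$. By \eqref{Pointwise} and \eqref{BN},
\[
\|\nabla h\|_1\le CK^{1/8}\|u\|_4^2\|\nabla u\|_2\le CK^{1/8}.
\]
By the second estimate in \eqref{Disp}, $h$ contributes at most $CK^{-7/8}\log N\le C$. Since $|g-h|\le|g_{>B_K}|$, it remains to prove that
\begin{equation}\label{Remains}
\int_J\frac{\|g_{>B_K}(s)\|_1}{N^{-2}+|s-t|}\,ds\le C.
\end{equation}

By Lemma \ref{Long}, the integral of $\|g_{>B_K}\|_1$ over any interval $I$ is at most $C(\log N)^{-1}(N^{-\gamma}+|I|)$. We cover $\{N^{-\gamma}\le|s-t|\le1\}$ by $O(\log N)$ dyadic intervals. Each contributes at most $C/\log N$ to \eqref{Remains}.

For $|s-t|\le N^{-\gamma}$, note that $K\ge N^\gamma$. Lemma \ref{Levels} gives $\|g_{>B_K}\|_1\le CK^{-1}+\|g_{>B_N}\|_1$. The first term contributes at most $CK^{-1}\log N$. For the second, we use the interval $\{|s-t|\le N^{-2}\}$ and $O(\log N)$ dyadic intervals. By Lemma \ref{Short}, each contributes at most $C/\log N$. This proves \eqref{Remains}.
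\end{proof}

\subsection{A range of frequencies with little energy}

Fix $t_*\in[0,T]$. We shall bound $\|u(t_*)\|_\infty$. Let $D=3/(\delta\eta\gamma^2)$, an integer, and fix a large dyadic $N_0$.

\begin{lemma}\label{Gap}
There is a dyadic $H$ with $N_0\le H\le C$ such that, for all dyadic $N\in[H^{1/\delta},H^D]$ and all $s\in\R$,
\begin{equation}\label{Good}
\sum_{\underline N\le L\le N}\|(S_{2L}-S_L)e^{is\Delta}u(t_*)\|_\infty\le\frac{B_N}{16}.
\end{equation}
\end{lemma}

\begin{proof}
Let $H_j=N_0^{(2D)^j}$ and $s_j=B_{H_j}$, so that $\Phi(s_{j+1})=2D\,\Phi(s_j)$. Then
\[
\int_{s_j}^{s_{j+1}}\frac{s\,ds}{\Phi(s)^{1-a}}\le\frac{s_{j+1}^2}{\Phi(s_j)^{1-a}}\le\frac{Cs_{j+1}^2}{(\log H_{j+1})^{1-a}} .
\]
By $(F_4')$, the series $\sum_js_j^2(\log H_j)^{a-1}$ diverges. The ranges $[H_j,H_j^D]$ are disjoint. Hence, given $\kappa>0$, \eqref{Sum} provides an index $j$, bounded in terms of $\kappa$ and our fixed constants, with
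\[
\sum_{H_j\le L\le H_j^D}\ell_L\ep_L(t_*)\le\kappa\,s_j^2(\log H_j)^{a-1}.
\]
Take $H=H_j$. For $N$ as in the statement, $\underline N\ge H$. By \eqref{RadialMeans}, the left-hand side of \eqref{Good} is at most $C\kappa^{1/2}B_H$. It remains to fix $\kappa$ small.
\end{proof}

\subsection{Proof of Theorem \ref{General}}

With $H$ from Lemma \ref{Gap}, put
\[
K_1=H^{1/\delta},\qquad N_1=K_1^{1/\gamma},\qquad N_2=H^D=N_1^{3/(\eta\gamma)},\qquad\tau=N_1^{-2/\eta}.
\]
For $r>0$ let $J(r)=[t_*-r,t_*]\cap[0,T]$.

\underline{Step 1: the dyadic frequencies in $[K_1,N_1]$ are subcritical on $J(\tau)$.} For such a frequency $N$, Lemma \ref{Jensen} and \eqref{Good} give $\|S_Nu(t_*)\|_\infty\le B_N/8$. By the equation and \eqref{Bernstein},
\[
\|\partial_tS_Nu\|_\infty\le CN^2(1+\|g\|_1).
\]
By Lemma \ref{Total}, $S_Nu$ changes on $J(\tau)$ by at most $CN_1^2\tau^\eta=C\le B_N/8$ in $L^\infty$.

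\underline{Step 2: the same holds on $[K_1,N_2]$.} Let $N_1\le N<N_2$, and suppose that all dyadic frequencies in $[K_1,N]$ are subcritical on $J(\tau)$. This range contains $[N^\gamma,N]$. For $t\in J(\tau)$ we apply Lemma \ref{Step} backward in time, with $t_0=t_*$. Its second hypothesis follows from \eqref{Good}. Hence $2N$ is subcritical on $J(\tau)$, and the claim follows by induction.

\underline{Step 3: all dyadic $N\ge K_1$ are subcritical on $J(\tau/2)$.} For dyadic $N\ge N_2$ define $\tau_N$ by
\[
\tau_{N_2}=\tau,\qquad\tau_{2N}=\tau_N-N^{-\gamma}.
\]
Since $\sum_{N\ge N_2}N^{-\gamma}\le CN_1^{-3/\eta}\le\tau/2$, we have $\tau_N\ge\tau/2$. Suppose that all dyadic frequencies in $[K_1,N]$ are subcritical on $J(\tau_N)$; for $N=N_2$ this is Step 2. Let $t\in J(\tau_{2N})$. Every $s\in[0,t]$ with $t-s\le N^{-\gamma}$ lies in $J(\tau_N)$. We now apply Lemma \ref{Step} forward in time, with $t_0=0$. Its second hypothesis holds because
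\[
\|(S_{2N}-S_{\underline N})e^{it\Delta}u_0\|_\infty\le C\|u_0\|_{H^2}\le B_N/16 .
\]
Hence $2N$ is subcritical on $J(\tau_{2N})$, which closes the induction.

\underline{Step 4: conclusion.} Recall that $H\le C$, so $K_1\le C$ and $\tau^{-1}\le C$. By Step 3, Lemma \ref{Levels}, and \eqref{Pointwise}, we have $\|Dg(u)\|_4\le C$ on $J(\tau/2)$. On this interval, therefore,
\[
\|g(u)\|_{W^{1,4/3}}\le C\|Dg(u)\|_4\|u\|_{H^1}\le C.
\]
The dispersive estimate and the embedding $W^{1,4}\subset L^\infty$ give $\|e^{is\Delta}h\|_\infty\le C|s|^{-1/2}\|h\|_{W^{1,4/3}}$. By Duhamel's formula,
\[
\|u(t_*)\|_\infty\le C\|u_0\|_{H^2}+C\int_{[0,t_*]\setminus J(\tau/2)}\frac{\|g(s)\|_1}{t_*-s}\,ds+C\int_{J(\tau/2)}\frac{ds}{(t_*-s)^{1/2}} .
\]
By Lemma \ref{Total}, the right-hand side is at most $C(1+\tau^{-1})\le C$. As $t_*$ was arbitrary, Theorem \ref{General} is proved. \qed

\section{Global existence and scattering: Proof of Theorems \ref{Main} and \ref{Critical}}

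\subsection{Global existence}

The local theory in the algebra $H^2(\R^2)$ is classical; see \cite{Caz}. Each $u_0\in H^2$ has a unique maximal solution in $C([0,T_*);H^2)$, which conserves mass and energy. For integers $k\ge2$ one has $\|g(u)\|_{H^k}\le C_k(\|u\|_\infty)\|u\|_{H^k}$. By Gronwall's inequality, a solution bounded in $L^\infty$ is global and keeps its initial regularity.

Under the assumptions of Theorem \ref{Main}, the conservation laws bound $\|u(t)\|_{X^0}$ in terms of $\|u_0\|_{H^2}$. So Theorem \ref{General} applies with $a=0$ on every $[0,T]\subset[0,T_*)$. Under those of Theorem \ref{Critical}, it applies with $a=1-2/p$, because then $\Phi(s)^{1-a}$ is a multiple of $s^2$. In both cases $T_*=+\infty$ and $\sup_{t\ge0}\|u(t)\|_\infty\le C$. In Theorem \ref{Main}, negative times are handled by considering $\bar u(-t)$.

\subsection{Scattering}

Write $g(u)=f'(0)|u|^2u+r$. Since $u$ is bounded, $|r|\le C|u|^5$. By \eqref{L4L8},
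\[
\int_0^\infty\!\!\int|r|^{4/3}dx\,dt\le C\int_0^\infty\|u\|_8^4\|u\|_{16/3}^{8/3}\,dt<+\infty .
\]
For $t_0>0$, let $U$ solve $i\partial_tU+\Delta U=f'(0)|U|^2U$ with $U(t_0)=u(t_0)$. Dodson's theorem \cite{Do} states that the defocusing cubic equation in $\R^2$ is globally well-posed in $L^2$, with $\|U\|_{L^4(\R\times\R^2)}$ bounded in terms of the mass. If $f'(0)=0$, the same bound is Strichartz's estimate.

Split $[t_0,\infty)$ into intervals $I_j=[t_j,t_{j+1})$ on which $\|U\|_{L^4_{t,x}}\le\kappa$, with $\kappa$ small and fixed. Their number is bounded independently of $t_0$. For $t\in I_j$, let $y(t)$ be the norm of $u-U$ in $L^\infty_tL^2_x\cap L^4_{t,x}$ on $[t_j,t]$. Strichartz's estimates give
\[
y\le C\Big(\|(u-U)(t_j)\|_2+\kappa^2y+y^3+\|r\|_{L^{4/3}([t_0,\infty)\times\R^2)}\Big).
\]
The last term tends to $0$ as $t_0\to+\infty$. For $t_0$ large, a continuity argument on the successive intervals gives $y\le1$ on each of them. Hence $u\in L^4([0,\infty)\times\R^2)$.

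Finally, we have $|Dg(u)|\le C|u|^2$ and $|D^2g(u)|\le C|u|$, as well as $\|\nabla u\|_4^2\le C\|u\|_4\|\nabla^2u\|_4$. Therefore
\[
\|g(u)\|_{W^{2,4/3}}\le C\|u\|_4^2\|u\|_{W^{2,4}} .
\]
We split $[0,\infty)$ into finitely many intervals on which $\|u\|_{L^4_{t,x}}$ is small. Strichartz's estimates then give $u\in L^4_tW^{2,4}_x$, and so $g(u)\in L^{4/3}_tW^{2,4/3}_x$ on $[0,\infty)$. Thus $e^{-it\Delta}u(t)$ is Cauchy in $H^2$ as $t\to+\infty$. This completes the proof of Theorems \ref{Main} and \ref{Critical}. \qed

\end{document}
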